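\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\up}{u^{\mathfrak p}}
\newcommand{\hup}{\hat u^{\mathfrak p}}
\newcommand{\dmin}{d_{\min}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

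\title{A short proof of the zero-thickness limit\\
for slender rigid filaments in a Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many rigid filaments of thickness $\eps$ and fixed density move by
Newton's laws in a three-dimensional Stokes fluid with a background flow.
H\"ofer, Prange and Sueur proved that, as $\eps\to0$, the centerlines follow
decoupled first-order ODEs up to an error $O(|\log\eps|^{-1/2})$, and they
identified the leading part of the fluid perturbation. We give a short
self-contained proof of their theorem. It needs neither Bogovski\u{\i} operators
on $\eps$-dependent domains nor estimates of shape derivatives. It also gives the
better rate $O(|\log\eps|^{-1})$, for the filaments and for the renormalized
fluid velocity.
\end{abstract}

\tableofcontents

\section{Introduction}

A thin body in a viscous fluid feels a drag which, to leading order, is local
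along its centerline and of size $|\log\eps|^{-1}$, where $\eps$ is the thickness.
At fixed density its mass is of size $\eps^2$, which is much smaller. A rigid
filament should therefore quickly adopt the velocity for which this drag has no
resultant force or torque. In the limit, each centerline moves with the rigid
velocity that best approximates the background flow in a weighted $L^2$ norm on
the curve, regardless of the other filaments.

H\"ofer, Prange and Sueur \cite[Theorem 3.4]{HPS} justified this picture for any
finite number of filaments, closed or not, with general cross sections, up to the
first collision of the limit curves.\footnote{Numbered references to \cite{HPS}
follow the arXiv version.} Two parts of their proof are long. One is the
construction of divergence-free extensions with bounds uniform in $\eps$, which
goes through Bogovski\u{\i} operators on John domains. The other is a uniform
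estimate of the derivatives of the Stokes resistance with respect to the positions
of the filaments.

In this paper the first part is replaced by an explicit formula, and the second is
not needed. The outcome is Theorem~\ref{main}, which contains their theorem and
improves its rate. The method is outlined in Section~\ref{sec:strategy}, and its
debts to earlier work are listed in Section~\ref{sec:literature}.

\section{Setting of the problem}\label{sec:setting}

We first recall the model of \cite{HPS}. The open $r$-neighborhood of a point or
a set $A$ is denoted by $B_r(A)$.

\subsection{Geometry of the filaments}

For $1\leq i\leq N$, let $\bar\cC_i$ be a curve, other than a straight segment,
with a smooth injective arc-length parametrization $\bar\gamma_i$. The parameter
$s$ runs over $[0,L_i]$ for a non-closed filament and over $\R/L_i\Z$ for a closed
one. The reference filament is the Lipschitz body
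\[
 \bar\cS_i:=\big\{\bar\gamma_i(s)+\eps R_i(s)(\Psi_i(s,y),0):\
 0\leq s\leq L_i,\ y\in\R^2,\ |y|<1\big\}.
\]
Here $R_i(s)\in SO(3)$ is smooth with $R_ie_3=\bar\gamma_i'$. The $\R^2$-valued map
$\Psi_i$ is smooth and bounded, and each $\Psi_i(s,\cdot)$ is a diffeomorphism onto
its image which fixes $0$.

We will use three elementary facts, all invariant under rigid motions. First, for
closed and non-closed curves alike, there is $c_0>0$ such that
\begin{equation}\label{chord}
 |\bar\gamma_i(s)-\bar\gamma_i(\sigma)|\geq c_0\min\{|s-\sigma|,\,L_i-|s-\sigma|\}
 \qquad\text{for } s,\sigma\in[0,L_i].
\end{equation}
Second, if $\bar\gamma_i(s)$ is a point of $\bar\cC_i$ nearest to $x$, then
$3|x-\bar\gamma_i(\sigma)|\geq\dist(x,\bar\cC_i)+|\bar\gamma_i(s)-\bar\gamma_i(\sigma)|$.
With \eqref{chord} this gives
\begin{equation}\label{line}
 \int_0^{L_i}\frac{d\sigma}{(\eta+|x-\bar\gamma_i(\sigma)|)^2}
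 \leq\frac{C}{\eta+\dist(x,\bar\cC_i)}\qquad\text{for }\eta\geq0,\ x\in\R^3.
\end{equation}
Third, there are constants $0<a<1<\Lambda$, independent of $\eps$, such that
\begin{equation}\label{sandwich}
 B_{a\eps}(\bar\gamma_i(\sigma))\subset\bar\cS_i\subset B_{\Lambda\eps}(\bar\cC_i)
 \qquad\text{for }\eps\leq\sigma\leq L_i-\eps .
\end{equation}
The right inclusion is clear. For the left one, choose $a\leq c_0/2$ such that the
image of every $\Psi_i(s,\cdot)$ contains the disc of radius $a$ about $0$. If
$x\in B_{a\eps}(\bar\gamma_i(\sigma))$ and $\bar\gamma_i(s)$ is nearest to $x$, then
$s\notin\{0,L_i\}$ by \eqref{chord}. Hence $x-\bar\gamma_i(s)$ is a normal vector of
length less than $a\eps$, and $x\in\bar\cS_i$.

The center of mass $\bar h_{i,\eps}$ of $\bar\cS_i$ lies within $O(\eps)$ of the
barycenter of $\bar\cC_i$ weighted by the area of the cross sections. We take this
barycenter as the origin, so that
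\begin{equation}\label{center}
 |\bar h_{i,\eps}|\leq C\eps .
\end{equation}

\begin{remark}
The bound \eqref{center} is also part of the setting of \cite{HPS}, where the origin
is the unweighted barycenter. The two barycenters agree if the area is constant.
When they differ, the weighted one has to be used, since otherwise the centers of
mass do not converge to the points $\hat h_i$ below, even at time $0$.
\end{remark}

\subsection{Kinematics and inertia of the filaments}

The positions are described by $q_\eps=(h_{i,\eps},Q_{i,\eps})_{1\leq i\leq N}$ in
$(\R^3\times SO(3))^N$. The $i$-th filament and the parametrization of its
centerline $\cC_i$ are
\[
 \cS_i:=h_{i,\eps}+Q_{i,\eps}(\bar\cS_i-\bar h_{i,\eps}),\qquad
 \gamma_i:=h_{i,\eps}+Q_{i,\eps}(\bar\gamma_i-\bar h_{i,\eps}).
\]
We set $\cS:=\bigcup_i\cS_i$, $\cC:=\bigcup_i\cC_i$ and
$\dmin:=\min_{i\neq j}\dist(\cC_i,\cC_j)$. The velocities
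$Y=(\mathrm v_i,\omega_i)_{1\leq i\leq N}\in\R^{6N}$ are defined by
\begin{equation}\label{kin}
 h_{i,\eps}'=\mathrm v_i,\qquad Q_{i,\eps}'=(\omega_i\wedge\cdot)\,Q_{i,\eps}.
\end{equation}
For $Z=(\xi,\zeta)\in\R^6$ and $h\in\R^3$, let $v_{Z,h}(x):=\xi+\zeta\wedge(x-h)$.
For $Z=(Z_i)_i\in\R^{6N}$, let $v_Z$ be the field equal to $v_{Z_i,h_{i,\eps}}$ near
$\cS_i$ for each $i$. Thus $v_Y$ is the solid velocity.

The mass of $\cS_i$ is $\eps^2m_i$ and its inertia matrix is $\eps^2\cJ_i$, where
$\cJ_i=Q_{i,\eps}\cJ_{0,i}Q_{i,\eps}^T$ and $m_i$, $\cJ_{0,i}$ do not depend on time.
The density is fixed and $\bar\cC_i$ is not straight. Hence the block diagonal matrix
$\cM:=\operatorname{diag}(m_i\Id,\cJ_i)_{1\leq i\leq N}$ satisfies
$c\Id\leq\cM\leq C\Id$ uniformly in $\eps$.

\subsection{Ambient fluid}

The velocity and the pressure of the fluid are $u^\flat+\up$ and
$p^\flat+p^{\mathfrak p}$. The background flow is given, and we only need
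\begin{equation}\label{background}
 u^\flat\in W^{2,\infty}((0,\infty)\times\R^3),\qquad
 p^\flat\in W^{1,\infty}((0,\infty)\times\R^3),\qquad \dv u^\flat=0 .
\end{equation}
At each time the perturbation is the finite-energy solution of
\begin{equation}\label{stokes}
 -\Delta\up+\nabla p^{\mathfrak p}=0\ \text{ and }\ \dv\up=0\ \text{ in }
 \R^3\setminus\overline{\cS},\qquad \up=v_Y-u^\flat\ \text{ in }\cS .
\end{equation}
This is meant in the usual weak sense. Let $D(\phi)$ be the symmetric part of
$\nabla\phi$, and consider the Hilbert space
\[
 H:=\{\phi\in L^6(\R^3;\R^3):\nabla\phi\in L^2,\ \dv\phi=0\},\qquad
 (\phi,\psi):=\int_{\R^3}\nabla\phi:\nabla\psi=2\int_{\R^3}D(\phi):D(\psi),
\]
with norm $\|\cdot\|$. Let $H_0$ be the closed subspace of fields vanishing on $\cS$.
If a field $v$ agrees on $\cS$ with some $\phi\in H$, the Stokes solution $u[v]$ with
datum $v$ is the unique element of $H_0^\perp$ equal to $v$ on $\cS$. It is the
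orthogonal projection of $\phi$ onto $H_0^\perp$, so that
\begin{equation}\label{projection}
 \|u[v]\|\leq\|\phi\|\qquad\text{and}\qquad
 (\psi,u[v])=(\psi,\phi)\quad\text{for all }\psi\in H_0^\perp .
\end{equation}
In this notation $\up=u[v_Y-u^\flat]$.

\subsection{The Newton-Stokes system}\label{sec:NS}

Let $\Sigma:=2D(u^\flat+\up)-(p^\flat+p^{\mathfrak p})\Id$, and let $n$ be the unit
normal pointing into the filaments. The system consists of \eqref{kin},
\eqref{stokes} and
\begin{equation}\label{newton}
 \eps^2m_i\mathrm v_i'=-\int_{\partial\cS_i}\Sigma n\,d\mathcal H^2,\qquad
 \eps^2(\cJ_i\omega_i)'=-\int_{\partial\cS_i}(x-h_{i,\eps})\wedge\Sigma n\,d\mathcal H^2 .
\end{equation}
We fix, independently of $\eps$, the initial velocities $Y(0)$ and pairwise disjoint
initial centerlines $\hat h_i(0)+\hat Q_i(0)\bar\cC_i$. Thus
\begin{equation}\label{initial}
 h_{i,\eps}(0)=\hat h_i(0)+\hat Q_i(0)\bar h_{i,\eps},\qquad Q_{i,\eps}(0)=\hat Q_i(0).
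\end{equation}

For fixed $\eps$ this is an ODE for $(q_\eps,Y)$, on the phase space where the
filaments are at positive distance from each other. Its right hand side is locally
Lipschitz, for the following standard reason. For $q$ close to a configuration $q_0$,
glue the rigid displacements from $q_0$ to $q$ to the identity with cut-off functions.
This gives diffeomorphisms of $\R^3$ which are smooth in $q$. Pulling back by them as
in \eqref{pullback} turns \eqref{stokes} into a Lax-Milgram problem on the space $H_0$
of $q_0$, with a bilinear form smooth in $q$ and data locally Lipschitz in $(t,q,Y)$.
The forces are then read from \eqref{weaknewton}.

Consequently, for small $\eps$ there is a unique maximal solution, defined on an
interval $[0,T_\eps^{\max})$. If $T_\eps^{\max}<\infty$, it does not stay in a compact
subset of the phase space. No uniformity in $\eps$ is needed here.

\section{Main result}

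In this section we describe the limit objects, state the convergence theorem, and
discuss its proof and its antecedents.

\subsection{A few general notations}

Throughout the paper
\[
 \ell:=|\log\eps| .
\]
The Stokes kernel and the drag matrix of a unit vector $\tau$ are
\[
 S(x):=\frac1{8\pi|x|}\Big(\Id+\frac{x\otimes x}{|x|^2}\Big),\qquad
 k(\tau):=8\pi\Big(\Id-\frac12\,\tau\otimes\tau\Big).
\]
They satisfy
\begin{equation}\label{kernel}
 S(\lambda\tau)k(\tau)=\frac{\Id}{|\lambda|}\quad(\lambda\in\R\setminus\{0\}),\qquad
 |S(x)-S(y)|\leq C\,\frac{|x-y|}{|x|\,|y|}.
\end{equation}
The inequality follows from $S(x)=|x|^{-1}S(x/|x|)$ and
$\big|x/|x|-y/|y|\big|\leq2|x-y|/|x|$. Since $S$ is the fundamental solution of the
Stokes system (see \cite[Chapter IV]{Galdi}), every $F\in C_c^\infty(\R^3;\R^3)$
satisfies
\begin{equation}\label{fundamental}
 S*F\in H\qquad\text{and}\qquad (S*F,\phi)=\int_{\R^3}F\cdot\phi
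 \quad\text{for all }\phi\in H .
\end{equation}
For a curve, or a finite disjoint union of curves, $\Gamma$ with unit tangent $\tau$,
we set
\[
 I_\Gamma[v,\varphi]:=\frac12\int_\Gamma k(\tau)v\cdot\varphi\,d\mathcal H^1,\qquad
 U_\Gamma[v](x):=\frac12\int_\Gamma S(x-y)k(\tau(y))v(y)\,d\mathcal H^1(y).
\]
The positive constants $c$, $C$, $\eps_0$ may change from line to line and never depend
on $\eps$. Indices, as in $C_K$, indicate additional dependencies.

\subsection{Limit dynamics and limit flow}

For $(h,Q)\in\R^3\times SO(3)$ and $\Gamma=h+Q\bar\cC_i$, define a $6\times6$ matrix
and a vector of $\R^6$ by
\[
 \hat{\mathcal K}_i(h,Q)Z\cdot\tilde Z:=I_\Gamma[v_{Z,h},v_{\tilde Z,h}],\qquad
 \hat{\mathfrak f}_i(t,h,Q)\cdot Z:=I_\Gamma[u^\flat(t),v_{Z,h}].
\]
We have $k\geq4\pi\Id$, and a nonzero rigid field vanishes at most on a line. Hence
$\hat{\mathcal K}_i(0,\Id)$ is positive definite. The matrix $\hat{\mathcal K}_i(h,Q)$
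is its conjugate by $\operatorname{diag}(Q,Q)$, so
\begin{equation}\label{coercive}
 \hat{\mathcal K}_i(h,Q)\geq c\Id\qquad\text{for all }(h,Q).
\end{equation}
The limit positions $\hat q=(\hat h_i,\hat Q_i)_i$ and velocities
$\hat Y=(\hat Y_i)_i=(\hat{\mathrm v}_i,\hat\omega_i)_i$ solve
\begin{equation}\label{limit}
 \hat h_i'=\hat{\mathrm v}_i,\qquad \hat Q_i'=(\hat\omega_i\wedge\cdot)\,\hat Q_i,\qquad
 \hat Y_i=\hat{\mathcal K}_i(\hat h_i,\hat Q_i)^{-1}\,\hat{\mathfrak f}_i(t,\hat h_i,\hat Q_i).
\end{equation}
By \eqref{background} and \eqref{coercive}, the function
$\hat{\mathcal K}_i^{-1}\hat{\mathfrak f}_i$ is bounded and globally Lipschitz in
$(t,h,Q)$. The solution is therefore global and
\begin{equation}\label{hatbound}
 |\hat Y|+|\hat Y'|\leq C\qquad\text{on }[0,\infty).
\end{equation}
Let $\hat\cC_i$ be the curve parametrized by
$\hat\gamma_i:=\hat h_i+\hat Q_i\bar\gamma_i$, and let
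$\hat v^{\cS_i}:=v_{\hat Y_i,\hat h_i}$. The last equation in \eqref{limit} says that
\begin{equation}\label{balance}
 I_{\hat\cC_i}[\hat v^{\cS_i}-u^\flat,\,v_{Z,\hat h_i}]=0\qquad\text{for all }Z\in\R^6 .
\end{equation}
The separation, the first collision time and the limit flow are
\[
 \hat d_{\min}:=\min_{i\neq j}\dist(\hat\cC_i,\hat\cC_j),\qquad
 \hat T:=\inf\{t\geq0:\hat d_{\min}(t)=0\},\qquad
 \hup:=\sum_{i=1}^NU_{\hat\cC_i}[\hat v^{\cS_i}-u^\flat],
\]
with $\hat T=+\infty$ if no collision occurs.

\subsection{Convergence result}

\begin{thm}\label{main}
In the setting of Section~\ref{sec:setting},
\begin{equation}\label{lifetime}
 \liminf_{\eps\to0}T_\eps^{\max}\geq\hat T .
\end{equation}
Moreover, let $0<T<\hat T$. There are $c,C>0$, depending only on the background flow,
the reference filaments, $\min_{[0,T]}\hat d_{\min}$ and $Y(0)$, and there is
$\eps_0>0$, depending also on $T$, such that for all $\eps\in(0,\eps_0)$ and
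$t\in[0,T]$,
\begin{align}
 |q_\eps(t)-\hat q(t)|&\leq C\big(\eps+\ell^{-1}t\big)e^{Ct},\label{positions}\\
 |Y(t)-\hat Y(t)|&\leq C|Y(0)-\hat Y(0)|\,e^{-\frac{ct}{\eps^2\ell}}
   +C\ell^{-1}e^{Ct}.\label{velocities}
\end{align}
For the same $\eps$ and $t$, every compact set $K\subset\R^3$ and every $p\in[1,2)$,
\begin{equation}\label{fluid}
 \|\up(t)-\ell^{-1}\hup(t)\|_{L^p(K)}
 \leq C_{K,p}\,\ell^{-1}\Big(e^{-\frac{ct}{\eps^2\ell}}+\ell^{-1}e^{Ct}\Big).
\end{equation}
\end{thm}

Theorem 3.4 of \cite{HPS} consists of \eqref{lifetime}, \eqref{positions} and
\eqref{fluid}, with the larger quantity $\ell^{-1/2}$ in place of $\ell^{-1}$ inside the
parentheses. The constants $c$, $C$ and $C_{K,p}$ are all denoted there by the generic
letter $C$.

\subsection{Strategy and organization of the proof}\label{sec:strategy}

Section~\ref{sec:static} treats the Stokes problem for frozen positions. It rests on
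two ingredients.
\begin{itemize}
\item We mollify the line force which generates $U_\cC[v]$, keeping its support inside
the filaments. The resulting flow is an exact finite-energy Stokes solution. It differs
from $\ell v$ near the filaments by a mismatch of order one in mean square.
\item We cut this mismatch off by pulling it back under a map which is the identity on
the filament and collapses onto the centerline a little farther away. A pull-back
preserves incompressibility, and it vanishes wherever the map has rank one.
\end{itemize}
Orthogonality in $H$ then gives one inequality, \eqref{key}, which controls both the
forces and the flow.

Section~\ref{sec:dynamics} treats the dynamics. At that stage the Newton equations
resemble the scalar model
\[
 \eps^2\ell\,q''=-\big(\hat k(q)q'-\hat f(q)\big)+O\big(\ell^{-1}(1+|q'|)\big),
 \qquad \hat k\geq c>0 .
\]
We estimate the energy $\frac12|q'-\hat q'|^2$, where
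$\hat k(\hat q)\hat q'=\hat f(\hat q)$. This requires a bound on $\hat q''$, but no
derivative of the remainder. Section~\ref{sec:fluid} combines the two parts to prove
\eqref{fluid}.

\subsection{Comparison with the literature}\label{sec:literature}

The closest work is \cite{HPS}. We use none of its results, but we keep several of its
ideas: the approximation by $U_\cC[v]$, the shortening of the centerlines by $\eps$, the
minimum dissipation principle, a duality argument for the flow, and a modulated energy.
Our Lemma~\ref{lem:mismatch} is a mollified form of \cite[Lemma 4.4]{HPS}. The
underlying computation belongs to classical slender body theory \cite{Batchelor,Cox}.

There are three main differences. Lemma~\ref{lem:cutoff} takes the place of
\cite[Section 4.3]{HPS}, including the theorem on John domains from \cite{ADM} used
there. The inequality \eqref{key} takes the place of \cite[Lemma 4.10 and Section
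4.5]{HPS}, and it is the source of the better rate. Finally, the energy is modulated in
\cite{HPS} around an $\eps$-dependent Fax\'en velocity, whose time derivative requires
the shape derivatives of \cite[Section 5]{HPS}, while we modulate around $\hat Y$. Their
choice yields in addition a finer comparison with the Fax\'en velocity
\cite[Theorem 6.5]{HPS}. That is a separate result, which we do not reprove.

The other tools have well-known antecedents. Mollified forces are the basis of the
immersed boundary method \cite{Peskin} and of regularized Stokeslets \cite{Cortez}; see
\cite{OhmReg} for their accuracy in slender body theory. The pull-back \eqref{pullback}
is the Piola transform, that is, the pull-back of $2$-forms. In fluid-structure
interaction it is commonly applied with diffeomorphisms, see for instance \cite{MR},
whereas we apply it with a degenerate map. The gain in \eqref{key} is of the same nature
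as in the Aubin-Nitsche argument \cite{Ciarlet}. Adding a weighted fast variable to a
slow one, as in Section~\ref{sec:energy}, is a usual device for singularly perturbed
ODEs \cite{KKO}.

Among related results, Mori, Ohm and Spirn \cite{MOS} justify slender body theory for a
prescribed force and circular cross sections, and Gonzalez \cite{Gonzalez} obtains a
conditional zero-radius limit for one rigid filament. More recently, Hadr\'e and H\"ofer
\cite[Lemma A.10]{HH} prove the analogue for the Newtonian capacity of the resistance
asymptotics of \cite{HPS}, with relative error $O(\ell^{-1/2})$. Ohm \cite{OhmRFT} derives
the local drag dynamics from a nonlocal curve evolution for an elastic filament.

\section{The steady Stokes system in presence of several thin filaments}\label{sec:static}

In this section time plays no role. We fix $d>0$ and a configuration with
$\dmin\geq d$. The constants depend only on $d$ and on the reference filaments. We take
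$\eps$ so small that the tubes $B_{6\Lambda\eps}(\cC_i)$ are at least $d/2$ apart, and
call $\cT$ their union. A field $v\in C^1(\cT;\R^3)$ is \emph{admissible} if $\dv v=0$ and
\[
 \|v\|_*:=\sup_{\cT}\big(|v|+\eps^{1/2}|\nabla v|\big)
 +\sup_{x\neq y\in\cT}\frac{|v(x)-v(y)|}{|x-y|^{1/2}}<\infty .
\]
In particular $\|u^\flat(t)\|_*\leq C$ and $\|v_Z\|_*\leq C|Z|$. A Lipschitz norm would
suffice for the forces. The weaker norm $\|\cdot\|_*$ also accommodates the test fields
used to estimate the flow.

\begin{thm}\label{thm:static}
There are $C,\eps_0>0$ such that, for $\eps<\eps_0$, for all admissible $v,\varphi$ and
every compact set $K\subset\R^3$,
\begin{align}
 \big|\ell\,(u[v],u[\varphi])-I_\cC[v,\varphi]\big|
   &\leq C\ell^{-1}\|v\|_*\|\varphi\|_*,\label{force}\\
 \big\|\ell\,u[v]-U_\cC[v]\big\|_{L^2(K)}&\leq C_K\,\ell^{-1}\|v\|_* .\label{flow}
\end{align}
\end{thm}

The proof is given in Section~\ref{sec:staticproof}, after two lemmas. In both, the size
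of a field $w\in C^1(\cT;\R^3)$ is measured by
\[
 \cN(w):=\Big(\sum_{i=1}^N\int_0^{L_i}w_i^*(s)^2\,ds\Big)^{1/2},\qquad
 w_i^*(s):=\sup_{B_{6\Lambda\eps}(\gamma_i(s))}\big(|w|+\eps|\nabla w|\big).
\]

\subsection{A divergence-free cut-off}

Given a smooth map $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ and a $C^1$ field $w=(w_1,w_2,w_3)$
defined near its range, we set
\begin{equation}\label{pullback}
 \Phi^\sharp w:=(w_1\circ\Phi)\,\nabla\Phi_2\wedge\nabla\Phi_3
 +(w_2\circ\Phi)\,\nabla\Phi_3\wedge\nabla\Phi_1
 +(w_3\circ\Phi)\,\nabla\Phi_1\wedge\nabla\Phi_2 .
\end{equation}
The wedge product of two gradients is divergence-free. The chain rule therefore gives
\begin{equation}\label{piola}
 \dv(\Phi^\sharp w)=(\det\nabla\Phi)\,(\dv w)\circ\Phi ,
\end{equation}
whether or not $\Phi$ is invertible.

\begin{lemma}\label{lem:cutoff}
Let $w\in C^1(\cT;\R^3)$ be divergence-free. Then $w$ agrees on $\cS$ with an element of
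$H$, and $\|u[w]\|\leq C\cN(w)$.
\end{lemma}

\begin{proof}
Fix $i$. If $\cC_i$ is not closed, prolong it slightly beyond both ends to a smooth
embedded arc, independently of $\eps$. Let $\Pi$ be the nearest-point projection onto
this arc, or onto $\cC_i$ if $\cC_i$ is closed. In a fixed neighborhood of $\cC_i$, the
map $\Pi$ is smooth with bounded derivatives, and $|x-\Pi(x)|\leq\dist(x,\cC_i)$. Choose
$\chi\in C_c^\infty(B_{2\Lambda\eps}(\cC_i);[0,1])$ with $\chi=1$ on
$B_{\Lambda\eps}(\cC_i)$ and $|\nabla^m\chi|\leq C\eps^{-m}$ for $m=1,2$. On
$B_{3\Lambda\eps}(\cC_i)$ define
\[
 \Phi(x):=\Pi(x)+\chi(x)\big(x-\Pi(x)\big).
\]
Then $|\Phi(x)-x|\leq|x-\Pi(x)|<3\Lambda\eps$, and therefore $|\nabla\Phi|\leq C$ and
$|\nabla^2\Phi|\leq C/\eps$. The field $\phi_i:=\Phi^\sharp w$ is well defined, it is
divergence-free by \eqref{piola}, and
\[
 |\nabla\phi_i|\leq C\eps^{-1}w_i^*(s)\qquad\text{on }B_{3\Lambda\eps}(\gamma_i(s)).
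\]
On $B_{\Lambda\eps}(\cC_i)\supset\cS_i$ the map $\Phi$ is the identity, so $\phi_i=w$.
Outside $\supp\chi$ the map $\Phi=\Pi$ takes its values in a curve. There the gradients
of its components are collinear, so $\phi_i=0$. Extended by zero, $\phi_i$ thus belongs
to $H$ and vanishes on the other filaments.

Each point of $\supp\chi$ lies in $B_{3\Lambda\eps}(\gamma_i(s))$ for a set of parameters
$s$ of measure at least $\eps$. By Fubini's theorem,
\[
 \|\phi_i\|^2\leq\frac1\eps\int_0^{L_i}\int_{B_{3\Lambda\eps}(\gamma_i(s))}
 |\nabla\phi_i|^2\,dx\,ds\leq C\int_0^{L_i}w_i^*(s)^2\,ds .
\]
We conclude by applying \eqref{projection} with $\phi=\sum_i\phi_i$.
\end{proof}

\subsection{Mollified line forces and pointwise estimates}

Fix an even function $\rho\in C_c^\infty(B_a(0))$ with $\rho\geq0$ and $\int\rho=1$. Set
$\rho_\eps:=\eps^{-3}\rho(\cdot/\eps)$ and $S_\eps:=\rho_\eps*S$. The kernel $S_1$ is
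smooth, and $|S_1-S|+|\nabla S_1|\leq C|x|^{-2}$ for $|x|\geq2$. Since
$S_\eps=\eps^{-1}S_1(\cdot/\eps)$, we obtain
\begin{equation}\label{mollified}
 |S_\eps(x)|\leq\frac{C}{\eps+|x|},\qquad
 |\nabla S_\eps(x)|\leq\frac{C}{(\eps+|x|)^2},\qquad
 |S_\eps(x)-S(x)|\leq\frac{C\eps}{|x|(\eps+|x|)} .
\end{equation}
For admissible $v$, let $f_i:=\frac12k(\gamma_i')\,v\circ\gamma_i$ and
\begin{align*}
 U^\eps[v](x)&:=\sum_{i=1}^N\int_\eps^{L_i-\eps}S_\eps(x-\gamma_i(\sigma))f_i(\sigma)\,d\sigma,\\
 I^\eps[v,\phi]&:=\sum_{i=1}^N\int_\eps^{L_i-\eps}
   f_i(\sigma)\cdot(\rho_\eps*\phi)(\gamma_i(\sigma))\,d\sigma .
\end{align*}
Closed curves are shortened as well, which avoids a case distinction. By
\eqref{sandwich}, the number $I^\eps[v,\phi]$ only involves the values of $\phi$ on $\cS$.
By \eqref{fundamental}, $U^\eps[v]$ belongs to $H$ and
\begin{equation}\label{exact}
 (U^\eps[v],\phi)=I^\eps[v,\phi]\qquad\text{for all }\phi\in H .
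\end{equation}
In particular $U^\eps[v]\in H_0^\perp$. We now estimate the mismatch
\[
 b[v]:=\ell v-U^\eps[v],
\]
which is a divergence-free field on $\cT$.

\begin{lemma}\label{lem:mismatch}
Every admissible $v$ satisfies $\cN(b[v])\leq C\|v\|_*$.
\end{lemma}

\begin{proof}
Assume $\|v\|_*=1$ and write $b=b[v]$. By \eqref{mollified} and \eqref{line},
$|\nabla U^\eps[v]|\leq C/\eps$. Hence $\eps|\nabla b|\leq\ell\eps^{1/2}+C\leq C$ on
$\cT$, and
\begin{equation}\label{tocenter}
 b_i^*(s)\leq|b(\gamma_i(s))|+C .
\end{equation}
It remains to evaluate $U^\eps[v]$ at $\gamma_i(s)$. The filaments $j\neq i$ contribute
$O(1)$, because $\dmin\geq d$. We drop the index $i$, set
\[
 \delta:=\max\big\{\eps,\ \tfrac12\min\{s,L-s\}\big\},
\]
and split the integral over $\sigma\in[\eps,L-\eps]$ into three parts.

The part $|\sigma-s|\leq\eps$ is $O(1)$, since $|S_\eps|\leq C/\eps$.

In the part $|\sigma-s|\geq\delta$, we also have
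$L-|\sigma-s|\geq\eps+\min\{s,L-s\}\geq\delta$. By \eqref{chord} and \eqref{mollified},
this part is $O(1+|\log\delta|)$.

The remaining set $\{\sigma\in\R:\eps<|\sigma-s|<\delta\}$ is empty if $\delta=\eps$. It
is always contained in $[\eps,L-\eps]$, and on it
\begin{gather*}
 |\gamma(s)-\gamma(\sigma)|\geq c_0|s-\sigma|,\qquad
 |\gamma(s)-\gamma(\sigma)-(s-\sigma)\gamma'(s)|\leq C|s-\sigma|^2,\\
 |f(\sigma)-f(s)|\leq C|s-\sigma|^{1/2}.
\end{gather*}
From \eqref{mollified} and \eqref{kernel} we get first
\[
 S_\eps(\gamma(s)-\gamma(\sigma))=S\big((s-\sigma)\gamma'(s)\big)
 +O\Big(1+\frac{\eps}{|s-\sigma|^2}\Big),
\]
and then
\[
 S_\eps(\gamma(s)-\gamma(\sigma))f(\sigma)=\frac{v(\gamma(s))}{2|s-\sigma|}
 +O\Big(\frac1{|s-\sigma|^{1/2}}+\frac{\eps}{|s-\sigma|^2}\Big).
\]
So the third part equals $\log(\delta/\eps)\,v(\gamma(s))+O(1)$.

As $\log(\delta/\eps)=\ell+\log\delta$, we have shown that
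\[
 |b(\gamma(s))|\leq C(1+|\log\delta|)\leq C\big(1+|\log\min\{s,L-s\}|\big).
\]
The right hand side is independent of $\eps$ and belongs to $L^2(0,L)$. Together with
\eqref{tocenter}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:static}}\label{sec:staticproof}

\noindent\emph{Step 1: The remainder.} For admissible $v$, the field
\[
 r[v]:=\ell\,u[v]-U^\eps[v]
\]
belongs to $H_0^\perp$ and equals $b[v]$ on $\cS$. Thus $r[v]=u[b[v]]$, and
Lemmas~\ref{lem:cutoff} and~\ref{lem:mismatch} give
\begin{equation}\label{rbound}
 \|r[v]\|\leq C\|v\|_* .
\end{equation}
Let $\varphi$ be admissible too. Writing $\ell\,u[\varphi]=r[\varphi]+U^\eps[\varphi]$ and
using \eqref{exact}, we find
\[
 \ell\,(r[v],u[\varphi])=(r[v],r[\varphi])+I^\eps[\varphi,b[v]].
\]
The last term is at most $C\|\varphi\|_*\,\cN(b[v])$ in absolute value, by the definition
of $I^\eps$. Hence \eqref{rbound} and Lemma~\ref{lem:mismatch} yield
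\begin{equation}\label{key}
 |(r[v],u[\varphi])|\leq C\ell^{-1}\|v\|_*\|\varphi\|_* .
\end{equation}

\medskip\noindent\emph{Step 2: The forces.} By \eqref{exact} again,
\[
 \ell\,(u[v],u[\varphi])=I^\eps[v,\varphi]+(r[v],u[\varphi]).
\]
We have $|\rho_\eps*\varphi-\varphi|\leq\eps^{1/2}\|\varphi\|_*$ on $\cC$, and the omitted
arcs have total length $2N\eps$. So
$|I^\eps[v,\varphi]-I_\cC[v,\varphi]|\leq C\eps^{1/2}\|v\|_*\|\varphi\|_*$, and
\eqref{force} follows from \eqref{key}.

\medskip\noindent\emph{Step 3: The flow.} Integrating the squares of the bounds
\eqref{mollified} and \eqref{kernel}, we obtain, for all $y\in\R^3$,
\begin{equation}\label{L2kernel}
\begin{gathered}
 \|S(\cdot-y)\|_{L^2(K)}+\|S_\eps(\cdot-y)\|_{L^2(K)}\leq C_K,\qquad
 \|S_\eps-S\|_{L^2(\R^3)}\leq C\eps^{1/2},\\
 \|\nabla S_\eps\|_{L^2(\R^3)}\leq C\eps^{-1/2},\qquad
 \|S_\eps(\cdot+y)-S_\eps\|_{L^2(\R^3)}\leq\|S(\cdot+y)-S\|_{L^2(\R^3)}\leq C|y|^{1/2}.
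\end{gathered}
\end{equation}
Let $g\in L^2(\R^3;\R^3)$ vanish outside $K$, with $\|g\|_{L^2}\leq1$, and set
$\varphi:=S_\eps*g=S*(\rho_\eps*g)\in H$. By \eqref{L2kernel} and the Cauchy-Schwarz
inequality, $\varphi$ is admissible with $\|\varphi\|_*\leq C_K$. Now \eqref{fundamental},
\eqref{projection} and \eqref{key} give
\[
 \int_{\R^3}(\rho_\eps*r[v])\cdot g=(r[v],\varphi)=(r[v],u[\varphi])
 \leq C_K\,\ell^{-1}\|v\|_* .
\]
Moreover $\|r[v]-\rho_\eps*r[v]\|_{L^2(\R^3)}\leq\eps\|r[v]\|\leq C\eps\|v\|_*$. Taking the
supremum over $g$, we deduce that
\[
 \|r[v]\|_{L^2(K)}\leq C_K\,\ell^{-1}\|v\|_* .
\]
Finally, Minkowski's inequality and the first line of \eqref{L2kernel} show that
$\|U^\eps[v]-U_\cC[v]\|_{L^2(K)}\leq C_K\,\eps^{1/2}\|v\|_*$. Adding the last two bounds
proves \eqref{flow}.\qed

\section{Asymptotic behaviour of the centerlines}\label{sec:dynamics}

We return to the evolution problem and prove \eqref{lifetime}, \eqref{positions} and
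\eqref{velocities}.

\subsection{Weak form of the Newton equations}

Take the scalar product of \eqref{newton} with $Z\in\R^{6N}$. The right hand side becomes
$-\int_{\partial\cS}\Sigma n\cdot v_Z\,d\mathcal H^2$. For the stress of the background flow
we integrate by parts in $\cS$. For the stress of the perturbation we integrate by parts
in the fluid, against $u[v_Z]$. Since $D(v_Z)=0$ in $\cS$, the result is
\begin{equation}\label{weaknewton}
 \eps^2(\cM Y)'\cdot Z=-\big(u[v_Y-u^\flat],u[v_Z]\big)
 +\int_{\cS}(\Delta u^\flat-\nabla p^\flat)\cdot v_Z .
\end{equation}
By \eqref{sandwich} and \eqref{background}, the last integral is $O(\eps^2|Z|)$.

\subsection{Modulated energy}\label{sec:energy}

We introduce the errors, the modulated energy and the relaxation time
\[
 \theta:=|q_\eps-\hat q|,\qquad X:=Y-\hat Y,\qquad E:=\tfrac12\,\cM X\cdot X,\qquad
 \nu:=\eps^2\ell .
\]
Note that $\nu\leq\eps\leq\ell^{-1}$. By \eqref{center} and \eqref{background}, we have on
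$[0,L_i]$, for all $Z\in\R^6$,
\begin{equation}\label{compare}
\begin{gathered}
 |\gamma_i-\hat\gamma_i|+|k(\gamma_i')-k(\hat\gamma_i')|
 +|u^\flat\circ\gamma_i-u^\flat\circ\hat\gamma_i|\leq C(\eps+\theta),\\
 |v_{Z,h_{i,\eps}}\circ\gamma_i-v_{Z,\hat h_i}\circ\hat\gamma_i|\leq C(\eps+\theta)|Z| .
\end{gathered}
\end{equation}
On curves, the prime still denotes the derivative with respect to arc length.

\begin{prop}\label{prop:energy}
Let $d>0$. There are $c,C,\eps_0>0$, depending only on $d$, the background flow, the
reference filaments and $Y(0)$, with the following property. If $\eps<\eps_0$,
$t<T_\eps^{\max}$ and $\dmin\geq d$ on $[0,t]$, then \eqref{positions} and
\eqref{velocities} hold at time $t$.
\end{prop}

\begin{proof}
\emph{Step 1: Dissipation.} We take $Z=X$ in \eqref{weaknewton}, multiply by $\ell$ and
apply \eqref{force}. Since $\|v_Y-u^\flat\|_*\leq C(1+|X|)$ by \eqref{hatbound}, we get
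\[
 \nu(\cM Y)'\cdot X=-I_\cC[v_X,v_X]-I_\cC[v_{\hat Y}-u^\flat,v_X]
 +O\big(\ell^{-1}(1+|X|)|X|\big).
\]
By \eqref{center} and \eqref{coercive}, for small $\eps$,
\[
 I_\cC[v_X,v_X]=\sum_{i=1}^N\hat{\mathcal K}_i(h_{i,\eps},Q_{i,\eps})X_i\cdot X_i
 +O(\eps|X|^2)\geq c|X|^2 .
\]
By \eqref{compare} and \eqref{hatbound},
\[
 I_\cC[v_{\hat Y}-u^\flat,v_X]
 =\sum_{i=1}^NI_{\hat\cC_i}[\hat v^{\cS_i}-u^\flat,v_{X_i,\hat h_i}]
 +O\big((\eps+\theta)|X|\big),
\]
and the sum vanishes by \eqref{balance}. For small $\eps$ the term $O(\ell^{-1}|X|^2)$ can
be absorbed, so that
\begin{equation}\label{dissipation}
 \nu(\cM Y)'\cdot X\leq-c|X|^2+C(\ell^{-1}+\theta)|X| .
\end{equation}

\medskip\noindent\emph{Step 2: Inertia.} We have
\[
 E'=(\cM Y)'\cdot X-(\cM\hat Y)'\cdot X-\tfrac12\,\cM'X\cdot X .
\]
From $\cJ_i'=(\omega_i\wedge\cdot)\cJ_i-\cJ_i(\omega_i\wedge\cdot)$ and \eqref{hatbound} we
get $|(\cM\hat Y)'|\leq C(1+|X|)$. The last term is only quadratic in $X$. Indeed, with
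$\zeta_i:=\omega_i-\hat\omega_i$,
\[
 \cM'X\cdot X=-2\sum_{i=1}^N\cJ_i\zeta_i\cdot(\omega_i\wedge\zeta_i)
 =-2\sum_{i=1}^N\cJ_i\zeta_i\cdot(\hat\omega_i\wedge\zeta_i)=O(|X|^2).
\]
Thus $\nu E'\leq\nu(\cM Y)'\cdot X+C\nu(1+|X|)|X|$. With \eqref{dissipation}, for small
$\eps$,
\begin{equation}\label{energy}
 \nu E'\leq-c|X|^2+C(\ell^{-1}+\theta)|X| .
\end{equation}

\medskip\noindent\emph{Step 3: Gronwall's lemma.} The functions $z:=\sqrt E$ and $\theta$
are Lipschitz on $[0,t]$, and $c|X|\leq z\leq C|X|$. There are therefore $c_1,C_1>0$ such
that, almost everywhere,
\begin{equation}\label{system}
 \nu z'\leq-c_1z+C_1(\ell^{-1}+\theta),\qquad \theta'\leq C_1(z+\theta).
\end{equation}
The first inequality follows from \eqref{energy} where $z>0$, while $z'=0$ almost
everywhere on $\{z=0\}$. The second is obtained by subtracting \eqref{limit} from
\eqref{kin}. Set
\[
 G:=\ell^{-1}+\theta+\frac{C_1}{c_1}\,\nu z .
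\]
When we bound $G'$ by \eqref{system}, the terms in $z$ cancel and we find $G'\leq CG$. By
\eqref{initial} and \eqref{center}, $G(0)\leq\ell^{-1}+C\eps$. Hence
\[
 \theta(t)\leq(\ell^{-1}+C\eps)e^{Ct}-\ell^{-1}\leq C(\eps+\ell^{-1}t)e^{Ct},
\]
which is \eqref{positions}. We also have $\ell^{-1}+\theta\leq G\leq C\ell^{-1}e^{Ct}$ on
$[0,t]$. The first inequality in \eqref{system} then gives
$z(t)\leq z(0)e^{-c_1t/\nu}+C\ell^{-1}e^{Ct}$, which is \eqref{velocities}.
\end{proof}

\subsection{Lifetime and proof of the estimates on the filaments}\label{sec:lifetime}

Let $0<T<\hat T$ and $d:=\frac12\min_{[0,T]}\hat d_{\min}$. If $N=1$, the conditions on
$\dmin$ are void and we take $d=1$. Set
\[
 T_\eps:=\sup\big\{t<\min\{T,T_\eps^{\max}\}:\ \dmin\geq d\text{ on }[0,t]\big\}.
\]
This time is positive, since $\dmin(0)=\hat d_{\min}(0)\geq2d$. On $[0,T_\eps)$,
Proposition~\ref{prop:energy} and \eqref{compare} show that $q_\eps$ and $Y$ are bounded
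and that
\[
 \dmin\geq2d-C(\eps+\ell^{-1}T)e^{CT}\geq\tfrac32\,d ,
\]
provided that $\eps<\eps_0$, where $\eps_0$ now depends on $T$. By \eqref{sandwich}, the
solution then stays in a compact subset of the phase space on $[0,T_\eps)$. Thus
$T_\eps<T_\eps^{\max}$, and the continuity of $\dmin$ forces $T_\eps=T$.

Consequently $T_\eps^{\max}>T$, and the bounds $\dmin\geq d$, \eqref{positions} and
\eqref{velocities} hold on $[0,T]$. Since $T<\hat T$ is arbitrary, \eqref{lifetime}
follows.

\section{Asymptotic behaviour of the fluid}\label{sec:fluid}

Only \eqref{fluid} is left to prove. Let $T$ and $\eps$ be as in
Section~\ref{sec:lifetime}, fix $t\in[0,T]$, and set $v:=v_Y-u^\flat$. By \eqref{flow},
\begin{equation}\label{fluid1}
 \|\ell\,\up-U_\cC[v]\|_{L^2(K)}\leq C_K\,\ell^{-1}(1+|X|).
\end{equation}
To compare $U_\cC[v]$ with $\hup$, we use the force densities
\[
 f_i=\tfrac12k(\gamma_i')\,v\circ\gamma_i,\qquad
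 \hat f_i:=\tfrac12k(\hat\gamma_i')\,(\hat v^{\cS_i}-u^\flat)\circ\hat\gamma_i .
\]
By \eqref{hatbound} and \eqref{compare}, $|\hat f_i|\leq C$ and
$|f_i-\hat f_i|\leq C(|X|+\eps+\theta)$. We decompose
\[
 (U_\cC[v]-\hup)(x)=\sum_{i=1}^N\int_0^{L_i}S(x-\gamma_i)(f_i-\hat f_i)\,d\sigma
 +\sum_{i=1}^N\int_0^{L_i}\big(S(x-\gamma_i)-S(x-\hat\gamma_i)\big)\hat f_i\,d\sigma .
\]
By \eqref{L2kernel} and Minkowski's inequality, the first sum has norm at most
$C_K(|X|+\eps+\theta)$ in $L^2(K)$. By \eqref{kernel}, \eqref{compare} and \eqref{line},
the $i$-th term of the second sum is bounded by
\[
 C(\eps+\theta)\int_0^{L_i}\Big(\frac1{|x-\gamma_i|^2}+\frac1{|x-\hat\gamma_i|^2}\Big)d\sigma
 \leq C(\eps+\theta)\Big(\frac1{\dist(x,\cC_i)}+\frac1{\dist(x,\hat\cC_i)}\Big).
\]
For $\eta\leq1$, the $\eta$-neighborhoods of these curves have volume at most $C\eta^2$.
The two inverse distances are therefore bounded in $L^p(K)$ for $p<2$, uniformly in the
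positions of the curves. Together with \eqref{fluid1}, this gives
\[
 \|\ell\,\up-\hup\|_{L^p(K)}\leq C_{K,p}\big(\ell^{-1}+\theta+|X|\big).
\]
We insert \eqref{positions} and \eqref{velocities} and divide by $\ell$. This yields
\eqref{fluid} and ends the proof of Theorem~\ref{main}.\qed

\end{document}
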